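\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\SYM{\mathfrak{S}}
\newcommand\NC{\operatorname{NC}}
\newcommand\NN{\operatorname{NN}}
\newcommand\IC{\operatorname{IC}}
\newcommand\rank{\operatorname{rank}}
\newcommand\cro{\operatorname{cr}}
\newcommand\SP{\#\mathsf{P}}

\title[The complexity of the transition matrix]{The complexity of the Specht--web transition matrix and of Kazhdan--Lusztig coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that computing an entry of the transition matrix between the Specht and web bases is $\SP$-complete. From this we deduce that Kazhdan--Lusztig polynomials of symmetric groups and their $\mu$-coefficients are $\SP$-hard to compute. The same holds for a single matrix entry of a simple transposition in the Kazhdan--Lusztig basis of a Specht module.
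\end{abstract}

\maketitle

\section{Introduction and the main result}

In this article, we determine how hard it is to pass from the Specht basis to the web basis. Hwang, Jang and Oh \cite{HJO21} found a family of permutations counted by the entries of the transition matrix. We prove that evaluating these entries is as hard as any counting problem in $\SP$, and that this hardness extends to the $W$-graphs of symmetric groups.

Let $\NC_{2n}$ be the set of \emph{noncrossing} perfect matchings of $[2n]=\{1,\dots,2n\}$, those with no arcs $\{a,c\},\{b,d\}$ for $a<b<c<d$. Let $\NN_{2n}$ be the set of \emph{nonnesting} ones, those with no arcs $\{a,d\},\{b,c\}$ for $a<b<c<d$. The smaller end of an arc is an \emph{opener} and the larger is a \emph{closer}. Reading openers as north steps and closers as east steps turns a matching $M$ into a Dyck path $D(M)$.

Write $\Delta_{ij}$ for the minor on columns $i,j$ of a two-row matrix of indeterminates, and $\Delta_M$ for the product of the $\Delta_{ij}$ over the arcs $\{i<j\}$ of $M$. The minors satisfy
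\begin{equation}\label{eq:syzygy}
\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}\qquad(a<b<c<d).
\end{equation}
The $\Delta_M$ span the Specht module of shape $(n,n)$. Nonnesting matchings give its \emph{Specht basis} and noncrossing matchings give its \emph{web basis} \cite{KR84,Rho19}. The \emph{transition matrix} $(a_{MM'})$ is defined by
\[
\Delta_M=\sum_{M'\in\NC_{2n}}a_{MM'}\Delta_{M'}\qquad(M\in\NN_{2n}).
\]
Russell and Tymoczko \cite{RT19} showed that it is unitriangular, and Rhoades \cite{Rho19} that it is nonnegative. By \cite{RT19,IZ21}, an entry is nonzero exactly when $D(M')$ lies weakly below $D(M)$. Its value has the following interpretation.

\begin{thm}[\cite{HJO21}]\label{thm:HJO}
The entry $a_{MM'}$ counts the permutations $\sigma\in\SYM_n$ whose cycles are all Andr\'e cycles and which satisfy $D(\sigma)\subseteq D(M)$ and $M(\sigma)=M'$.
\end{thm}

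We refer to \cite{HJO21} for the three conditions. All we need is that they can be checked in polynomial time, so that $a_{MM'}$ belongs to the counting class $\SP$.

The web basis is the Kazhdan--Lusztig basis of its Specht module \cite{FG97,FK97}. Recall that for $x<w$ in $\SYM_N$ the Kazhdan--Lusztig polynomial $P_{x,w}(q)$ has degree at most $(\ell(w)-\ell(x)-1)/2$, and that its coefficient in this degree is denoted by $\mu(x,w)$ \cite{KL79}. The Kazhdan--Lusztig basis of a Specht module is indexed by a right cell. If $x<w$ lie in that cell and $s$ is a simple transposition with $xs<x$ and $ws>w$, then $\mu(x,w)$ is the $(x,w)$ entry of the matrix of $s$. For the shape $(n,n)$, relation \eqref{eq:syzygy} lets one read these matrices off the matchings. Finding a comparable description for all shapes is an old problem; see \cite{GM88,MW03}.

Earlier work shows that these numbers are complicated. Polo \cite{Pol99} realized every polynomial in $1+q\ZZ_{\ge0}[q]$ as some $P_{x,w}$. McLarnan and Warrington \cite{MW03} disproved the conjecture that $\mu(x,w)\le1$. Recently Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV26} used webs to produce exponentially large $\mu$-coefficients. None of this rules out an efficient formula. Narayanan \cite{Nar06} proved that Kostka numbers, which are values of \emph{affine} Kazhdan--Lusztig polynomials, are $\SP$-complete. His input is written in binary, so the group elements involved can have exponential length. We know of no earlier hardness result for the Kazhdan--Lusztig polynomials of $\SYM_N$.

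In our main result, matchings are given as lists of arcs, permutations are given in one-line notation, and hardness refers to polynomial-time Turing reductions.

\begin{thm}\label{thm:main}
The following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Computing $a_{MM'}$ is $\SP$-complete.
\item Computing $P_{x,w}(1)$ for $x,w\in\SYM_N$ is $\SP$-hard.
\item Computing $\mu(x,w)$ for $x,w\in\SYM_N$ is $\SP$-hard. This remains true for pairs in one right cell which satisfy $xs<x$ and $ws>w$ for some simple transposition $s$.
\end{enumerate}
\end{thm}

Thus a polynomial-time rule for the entries of the Kazhdan--Lusztig representations of symmetric groups would compute permanents in polynomial time, and would imply $\mathsf P=\mathsf{NP}$. The same applies to a polynomial-time formula for the count in Theorem~\ref{thm:HJO}.

The proof is a chain of three reductions. In Section~\ref{sec:laurent}, we count Eulerian orientations of planar graphs using the transition matrix. In Section~\ref{sec:bipartite}, we recover the transition matrix from the Kazhdan--Lusztig polynomials of certain pairs, which we call bipartite. In Section~\ref{sec:mu}, we recover the whole polynomial of a bipartite pair from $\mu$-coefficients of larger symmetric groups. Appendix~\ref{sec:appen} illustrates the constructions.

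\section{Laurent expansions and Eulerian orientations}\label{sec:laurent}

In this section, we prove Theorem~\ref{thm:main}(i). We view entries of the transition matrix as coefficients of Laurent polynomials, and then apply polynomial interpolation, in the manner of Valiant \cite{Val79}.

Let $G$ be a loopless multigraph on a totally ordered set, and let $|G|$ be its number of edges. We define $\Delta_G$ and the terms noncrossing and nonnesting just as for matchings. The $\Delta_{G'}$ with $G'$ noncrossing form a basis of the ring generated by the minors \cite{KR84}. Let $c_{GG'}$ be the coefficient of $\Delta_{G'}$ in $\Delta_G$.

\begin{lem}\label{lem:split}
Let $G$ be nonnesting and $G'$ noncrossing, with the same vertex degrees. Then $c_{GG'}=a_{MM'}$ for two matchings of $[2|G|]$ that can be constructed in polynomial time.
\end{lem}

\begin{proof}
Replace each vertex by a block of consecutive points, one for each incident edge. List the edges of $G$ lexicographically. Since $G$ is nonnesting, both endpoints weakly increase along the list. Handing out the points of each block in the order of the list therefore gives a nonnesting matching $M$.

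Now identify the columns within each block. This sends $\Delta_M$ to $\Delta_G$, and kills $\Delta_{M'}$ when $M'$ has an arc inside a block. Contracting the blocks is a bijection from the remaining noncrossing matchings to the noncrossing multigraphs with the given degrees. Its inverse pulls the edges at each vertex apart in their planar order. Take $M'$ to be the matching corresponding to $G'$.
\end{proof}

Place the vertices in order on a convex polygon, and let $T$ be the set of sides and diagonals of a triangulation. The $\Delta_t$ with $t\in T$ are algebraically independent. Every minor is obtained from them by flips, using \eqref{eq:syzygy}, and is a Laurent polynomial in them \cite{FZ03}. The next lemma is a special case of the proper Laurent monomial property \cite{CKLP13}; we include a direct proof.

\begin{lem}\label{lem:laurent}
Suppose that all edges of $G'$ lie in $T$ and that every diagonal of $T$ occurs in $G'$. Then $c_{GG'}$ is the coefficient of the monomial $\Delta_{G'}$ in the Laurent expansion of $\Delta_G$.
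\end{lem}

\begin{proof}
We must show that $\Delta_{G'}$ does not occur in the expansion of $\Delta_{G''}$ for any noncrossing $G''\ne G'$. This is clear unless $G''$ has an edge $e=\{i<j\}$ outside $T$.

For an interval $I$ of vertices and a chord $f$, put $\omega_I(f)=1$ if $f$ has exactly one end in $I$, and $\omega_I(f)=0$ otherwise. For $a<b<c<d$ we have
\[
\omega_I(ac)+\omega_I(bd)=\max\{\omega_I(ab)+\omega_I(cd),\ \omega_I(ad)+\omega_I(bc)\}.
\]
Flips involve no subtraction. Hence, if each $\Delta_t$ is given degree $\omega_I(t)$, the expansion of $\Delta_f$ has top degree $\omega_I(f)$.

Let $\cro(f)$ be $1$ if $f$ crosses $e$ and $0$ otherwise. Then
\[
2\cro(f)=\omega_{[i,j-1]}(f)+\omega_{[i+1,j]}(f)-|f\cap\{i,j\}|,
\]
and all expansions are homogeneous for the last term. So if $\Delta_t$ is given degree $\cro(t)$, every monomial of $\Delta_f$ has degree at most $\cro(f)$. Every monomial of $\Delta_{G''}$ then has degree at most $0$. But $\Delta_{G'}$ has positive degree, because $e$ crosses a diagonal of $T$.
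\end{proof}

From now on, the vertices are $p_0<u_1<p_1<\dots<u_L<p_L<\infty$, and $T$ consists of the sides and the chords $\{p_{j-1},p_j\}$ and $\{p_j,\infty\}$. Put $t_j=y_1+\dots+y_j$, and take the columns at $\infty$, $p_j$ and $u_j$ to be
\[
(0,1),\qquad\lambda_j(1,t_j),\qquad\alpha_j(1,t_{j-1})+\beta_j(1,t_j).
\]
Then
\begin{equation}\label{eq:coords}
\Delta_{p_j\infty}=\lambda_j,\quad
\Delta_{p_{j-1}p_j}=\lambda_{j-1}\lambda_jy_j,\quad
\Delta_{p_{j-1}u_j}=\lambda_{j-1}\beta_jy_j,\quad
\Delta_{u_jp_j}=\lambda_j\alpha_jy_j.
\end{equation}
This is an invertible monomial change of variables, so we may extract Laurent coefficients in the variables $\lambda,y,\alpha,\beta$. The monomials we need have negative exponents on some chords $\{p_j,\infty\}$, so Lemma~\ref{lem:laurent} does not apply to them directly. We reach them by interpolation.

\begin{prop}\label{prop:oracle}
Let $G$ be nonnesting, with each edge joining two of the $u_j$ or two of the $p_j$. Suppose that each $u_j$ has even degree $d_j$, and let $m_j>d_j$ be integers with $\sum_j m_j=|G|$. Given an oracle for the transition matrix, the coefficient of
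\[
X=\prod_{j=0}^L\lambda_j^{\deg p_j}\prod_{j=1}^Ly_j^{m_j}(\alpha_j\beta_j)^{d_j/2}
\]
in $\Delta_G$ can be computed in time polynomial in $L$ and $|G|$.
\end{prop}

\begin{proof}
Write $X$ as a Laurent monomial in the minors \eqref{eq:coords}. Its exponent is $d_j/2$ on both sides at $u_j$, and $m_j-d_j>0$ on $\{p_{j-1},p_j\}$. Its exponents on the chords $\{p_j,\infty\}$ are at least $-|G|$ and sum to zero.

Let $f_j$ be the least right endpoint of an edge of $G$ starting strictly after $p_j$, or $\infty$ if there is no such edge. The $f_j$ weakly increase, and $f_j>p_{j+1}$ for $j<L$. Adding the chords $\{p_j,f_j\}$ keeps $G$ nonnesting. Indeed, no edge of $G$ is nested inside $\{p_j,f_j\}$, and an edge nested around it would be nested around the edge defining $f_j$.

Let $H$ consist of $o_j$ copies of $\{p_j,f_j\}$ for $0\le j\le L$, where
\[
o_j=1+\sum_{i\,:\,f_i\in\{u_{j+1},\,p_{j+1}\}}o_i.
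\]
Only indices $i<j$ occur in this sum, and each $i$ occurs for at most one $j$. Hence the recursion is well defined and $o_j\le L+1$. Let $H'$ consist of one copy of each $\{p_j,\infty\}$, together with $o_i$ copies of $\{p_j,f_i\}$ whenever $f_i\in\{u_{j+1},p_{j+1}\}$. Then $H'$ lies in $T$, and it has the same multisets of left and right endpoints as $H$.

Give $y_j$ degree $j$ and all other variables degree $0$. For $f>p_i$, the minor $\Delta_{p_if}$ has a unique term of top degree. It is $\lambda_i$ times $\lambda_ky_k$, $\beta_ky_k$ or $1$, according as $f$ is $p_k$, $u_k$ or $\infty$. The product of these terms over all edges depends only on the two multisets of endpoints. Therefore
\[
\Delta_H=\Delta_{H'}(1+\varepsilon),
\]
where $\varepsilon$ is a Laurent polynomial whose terms have negative degree.

For $R>|G|$ we have $X\Delta_{H'}^R=\Delta_{G'_R}$, where $G'_R$ satisfies the hypothesis of Lemma~\ref{lem:laurent} and has the same degrees as the nonnesting multigraph $G+RH$. By Lemmas~\ref{lem:split} and~\ref{lem:laurent}, one oracle call returns
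\[
c_{G+RH,\,G'_R}=[X]\,\Delta_G(1+\varepsilon)^R=\sum_{i\ge0}\binom Ri[X]\,\Delta_G\,\varepsilon^i.
\]
The terms with $i>L|G|$ vanish, since $\Delta_G$ has degree at most $L|G|$ and $X$ has nonnegative degree. So the right side is a polynomial in $R$ of degree at most $L|G|$. We interpolate it from $L|G|+1$ consecutive values and set $R=0$.
\end{proof}

An orientation of a graph is \emph{Eulerian} if indegree equals outdegree at every vertex. Guo and Williams \cite{GW20} proved that counting Eulerian orientations of planar $4$-regular graphs is $\SP$-hard. Subdividing edges does not change the count, and a subdivision of such a graph can be embedded in a square grid of polynomial size in polynomial time \cite{TT89}. The problem is therefore $\SP$-hard for subgraphs of the square grid with all degrees even.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Membership in $\SP$ follows from Theorem~\ref{thm:HJO}. For hardness, let $\Gamma$ be a subgraph of the grid with even degrees. Choose $k$ so that, after a translation, its vertices $(i,i')$ satisfy $i,i'\ge0$ and $i+i'<k$. Put $L=2k^2$, and call the indices $2kl+1,\dots,2kl+2k$ the $l$th \emph{level}, for $0\le l<k$. Identify the vertex $(i,i')$ with $u_j$, where $j=2k(i+i')+2i+1$.

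Every edge of $\Gamma$ now joins some $u_j$ with $j$ odd to $u_{j+2k}$ or $u_{j+2k+2}$, in the next level. So $\Gamma$ is nonnesting, and it stays nonnesting when we add the chords $W_l=\{p_{2kl},p_{2kl+2k}\}$. Up to $\lambda$-factors, $\Delta_{W_l}$ is the sum of the $y_j$ of level $l$.

Let $d_j\in\{0,2,4\}$ be the degree of $u_j$, and let $e_l$ be the sum of $d_j/2$ over level $l$. Let $F(y)$ be the coefficient of $\prod_j(\alpha_j\beta_j)^{d_j/2}$ in $\Delta_\Gamma$. Let $F_0=\sum_\nu F_\nu y^\nu$ be the part of $F$ which has degree $e_l$ in the variables of level $l$, for every $l$.

\emph{Step 1: the oracle evaluates $F_0(1,-1,1,-1,\dots)$.}
For integers $a,b\ge5$, set $m_j=a$ for odd $j$ and $m_j=b$ for even $j$. Apply Proposition~\ref{prop:oracle} to $G=\Gamma+\sum_lN_lW_l$, where $N_l=k(a+b)-e_l>0$. By the multinomial theorem, the resulting coefficient is
\[
\frac{\prod_lN_l!}{\prod_jm_j!}\ \sum_\nu F_\nu\prod_jm_j(m_j-1)\cdots(m_j-\nu_j+1).
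\]
The sum is a polynomial in $a,b$ of degree at most $|\Gamma|$, whose homogeneous part of degree $|\Gamma|$ is $F_0(a,b,a,b,\dots)$. We interpolate it from $(|\Gamma|+1)^2$ values, take that part, and substitute $(a,b)=(1,-1)$.

\emph{Step 2: this value counts Eulerian orientations.}
Substitute $y_j=(-1)^{j-1}c_l$ on level $l$, where the $c_l$ are indeterminates. Then $t_j=0$ for even $j$. For odd $j$ of level $l$, the column at $u_j$ becomes $(\alpha_j+\beta_j,\ c_l\beta_j)$. To expand $\Delta_\Gamma$, we choose for each edge the end that contributes its second coordinate, and we orient the edge toward that end. An orientation with indegrees $\iota_j$ contributes
\[
\pm\prod_j(\alpha_j+\beta_j)^{d_j-\iota_j}(c_{l(j)}\beta_j)^{\iota_j},
\]
where $l(j)$ is the level of $j$, with one minus sign for each edge directed to a lower level.

This term contributes to $F$ only if $\iota_j\le d_j/2$ for all $j$. Since $\sum\iota_j=\sum d_j/2$, the orientation must then be Eulerian. An Eulerian orientation directs exactly half of the edges between two consecutive levels to the lower one. Hence $F$ specializes to $(-1)^{|\Gamma|/2}\prod_lc_l^{e_l}$ times the number of Eulerian orientations. The substitution respects the degree in each level, so $F_0$ has the same specialization. Setting all $c_l=1$ completes the proof.
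\end{proof}

\section{Bipartite pairs of permutations}\label{sec:bipartite}

In this section, we prove Theorem~\ref{thm:main}(ii) for the following class of pairs, which we will need in Section~\ref{sec:mu}. We write $t_{ab}$ for the transposition of $a$ and $b$, and $s_i=t_{i,i+1}$.

\begin{defn}
A pair $x\le w$ in $\SYM_N$ is \emph{bipartite} if the positions $1,\dots,N$ are divided into \emph{sources} and \emph{sinks} so that, whenever $a<b$ and $x<xt_{ab}\le w$, the position $a$ is a source and $b$ is a sink.
\end{defn}

Let $K=\langle s_1,s_3,\dots,s_{2n-1}\rangle$, and let $w_K$ and $w_0$ be the longest elements of $K$ and $\SYM_{2n}$. For a matching $M$ with openers $a_1<\dots<a_n$ and closers $b_1<\dots<b_n$, put
\[
\sigma_M=a_1b_1a_2b_2\cdots a_nb_n,\qquad x_M=w_0\sigma_Mw_K.
\]
The permutation $x_M$ has an ascent at every odd position. Moreover,
\begin{equation}\label{eq:oddeven}
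\text{if $a<b$ and $x_M(a)<x_M(b)$, then $a$ is odd and $b$ is even.}
\end{equation}
The next formula is an instance of the known relation between the Specht and Kazhdan--Lusztig bases; compare \cite{GM88,MP05}.

\begin{prop}\label{prop:alternating}
For $M\in\NN_{2n}$ and $M'\in\NC_{2n}$,
\[
a_{MM'}=\sum_{k\in K}(-1)^{\ell(k)}P_{x_Mk,\,x_{M'}}(1).
\]
\end{prop}

\begin{proof}
Let $\SYM_{2n}$ act by $\sigma\Delta_{ij}=\Delta_{\sigma(i)\sigma(j)}$, and put $M_0=\{\{1,2\},\dots,\{2n-1,2n\}\}$. Then $\sigma_M\Delta_{M_0}=\Delta_M$. By \eqref{eq:syzygy}, the elements $E_i=s_i-1$ act on the web basis as the Temperley--Lieb generators with loop value $-2$. Put
\[
C_u=\sum_y(-1)^{\ell(u)-\ell(y)}P_{y,u}(1)\,y.
\]
By Fan and Green \cite{FG97}, in the Temperley--Lieb algebra $C_u$ is the product of the $E_i$ along a reduced word of $u$ if $u$ avoids $321$, and is zero otherwise. The inversion formula \cite[Theorem~3.1]{KL79} says that $\sigma=\sum_uP_{w_0\sigma,w_0u}(1)C_u$. Hence
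\begin{equation}\label{eq:gamma}
\sigma_MC_{w_K}=\sum_u\gamma_uC_u,\qquad
\gamma_u=\sum_{k\in K}(-1)^{\ell(k)}P_{x_Mk,\,w_0u}(1).
\end{equation}
If $us>u$ for a generator $s$ of $K$, the terms $k$ and $ks$ of $\gamma_u$ cancel. The $321$-avoiding permutations with a descent at every odd position are exactly the $\sigma_{M'}w_K$ with $M'\in\NC_{2n}$.

We claim that $C_{\sigma_{M'}w_K}\Delta_{M_0}=(-2)^n\Delta_{M'}$. This is clear for $M'=M_0$. If $i$ is a closer and $i+1$ an opener of $M'$, then $E_i\Delta_{M'}=\Delta_{M''}$, where $M''$ has the roles of $i$ and $i+1$ exchanged. In that case $\sigma_{M''}=s_i\sigma_{M'}>\sigma_{M'}$. Every noncrossing matching is reached from $M_0$ by such steps, which proves the claim. Now apply \eqref{eq:gamma} to $\Delta_{M_0}$ and divide by $(-2)^n$.
\end{proof}

The sum in Proposition~\ref{prop:alternating} has $2^n$ terms. We show that it becomes a single Kazhdan--Lusztig value once the sign is replaced by a positive weight.

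\begin{prop}\label{prop:weight}
Let $x=x_M$ and $w=x_{M'}$ with $x\le w$, and let $m\ge2$. In time polynomial in $m$ and $n$, one can construct a bipartite pair $x_m<w_m$ in $\SYM_{2mn}$ with
\[
P_{x_m,w_m}(1)=\sum_{k\in K}m^{\,n-\ell(k)}P_{xk,w}(1).
\]
\end{prop}

We use the Hecke algebra in the normalization of \cite{Soe97}. Its standard basis $H_y$ satisfies $H_s^2=1+(v^{-1}-v)H_s$. The element $b_w=\sum_yh_{y,w}H_y$ is the unique bar-invariant element with $h_{w,w}=1$ and $h_{y,w}\in v\ZZ[v]$ for $y\ne w$. We have
\[
h_{y,w}=v^{\ell(w)-\ell(y)}P_{y,w}(v^{-2}),\qquad\mu(y,w)=[v]\,h_{y,w}.
\]

\begin{proof}
Consider the following elements of $\SYM_{2m}$, in one-line notation:
\[
\xi=(m,\dots,1,\ 2m,\dots,m+1),\qquad
\eta=(2m,\ m,\dots,2,\ 2m-1,\dots,m+1,\ 1).
\]
With $s=s_m$ we have $s\xi>\xi$ and $s\eta>\eta$. The permutation $\eta$ is the largest one having at most one value above $m$ in its first $m$ positions. So the slice at $\xi$ to the Schubert variety of $\eta$, recalled in Section~\ref{sec:slices}, is the variety of $m\times m$ matrices of rank at most one. It is smooth away from $0$, and has a small resolution with fiber $\PP^{m-1}$ over $0$. Therefore
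\begin{equation}\label{eq:gadget}
P_{\xi,\eta}(1)=m,\qquad P_{s\xi,\eta}(1)=1.
\end{equation}

Cut $[2mn]$ into $n$ consecutive blocks of size $2m$. In each block, call the first $m-1$ elements \emph{low}, the next two \emph{middle}, and the rest \emph{high}. Let $\tau\in\SYM_{2mn}$ map the low, middle and high elements increasingly onto three consecutive intervals, in this order. Let $A=\SYM_{2n}$ permute the second interval, and let $B=\SYM_{2m}^{\,n}$ permute within the blocks. Define
\[
x_m=x\,\tau\,(\xi,\dots,\xi),\qquad w_m=w\,\tau\,(\eta,\dots,\eta).
\]
The element $\tau$ is minimal in $A\tau B$. It conjugates the $i$th copy of $s$ to $s_{2i-1}\in A$, and $A\cap\tau B\tau^{-1}=K$. Thus each element of $A\tau B$ is uniquely a product $y'k\tau y''$, where $k\in K$, the element $y'\in A$ has no right descent in $K$, and $y''\in B$ has no copy of $s$ as a left descent. Lengths add in this product.

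Let $\mathcal I$ be the span of the $H_y$ with $y\not\ge\tau$. It is stable under the bar involution. By the minimality of $\tau$ and the lifting property of Bruhat order, it is also stable under the Hecke algebra of $A$ on the left and that of $B$ on the right. Since $H_\tau$ is bar-invariant modulo $\mathcal I$, so is
\begin{equation}\label{eq:product}
b_wH_\tau b_{(\eta,\dots,\eta)}=\sum_{y\in A}\ \sum_{(y_1,\dots,y_n)\in B}h_{y,w}\prod_ih_{y_i,\eta}\cdot H_yH_\tau H_{(y_1,\dots,y_n)}.
\end{equation}
When a summand is expanded in the standard basis, a factor $v^{-1}-v$ can occur only once for each $i$ with $ys_{2i-1}<y$ and $sy_i<y_i$. For such an $i$ we have $y_i\ne\eta$, so $h_{y_i,\eta}$ supplies a compensating factor $v$. If there is any such $i$, then $y\ne w$, and $h_{y,w}$ supplies one more. So \eqref{eq:product} equals $H_{w_m}$ plus terms with coefficients in $v\ZZ[v]$. The usual uniqueness argument shows that it is congruent to $b_{w_m}$ modulo $\mathcal I$.

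The element $H_{x_m}$ arises exactly when $y=xk$ with $k\in K$, and $y_i$ is $s\xi$ or $\xi$ according as $k$ involves $s_{2i-1}$ or not. Hence
\[
h_{x_m,w_m}=\sum_{k\in K}h_{xk,w}\,h_{s\xi,\eta}^{\,\ell(k)}\,h_{\xi,\eta}^{\,n-\ell(k)}.
\]
Setting $v=1$ and using \eqref{eq:gadget} gives the stated formula. Its value exceeds $1$, so $x_m<w_m$.

Finally, declare the first $m$ positions of each block to be sources and the others to be sinks. Suppose that $a<b$ and $x_m<x_mt_{ab}\le w_m$. Then $x_mt_{ab}\in A\tau B$, since a double coset is a Bruhat interval. So either $a$ and $b$ lie in one block, or both carry values in the interval permuted by $A$. In the first case, $a$ is a source and $b$ a sink because $x_m$ has the pattern $\xi$ on each block. The positions in the second case are the first and last positions of the blocks. On them $x_m$ has the pattern $x$, so \eqref{eq:oddeven} gives the same conclusion.
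\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $x_M\not\le x_{M'}$, then $a_{MM'}=0$ by Proposition~\ref{prop:alternating}. Otherwise $P_{x_m,w_m}(1)$ is a polynomial in $m$ of degree at most $n$, whose value at $m=-1$ is $(-1)^na_{MM'}$. We interpolate it from $m=2,\dots,n+2$. By part (i), computing $P_{x,w}(1)$ is $\SP$-hard, already for bipartite pairs with given sources.
\end{proof}

\section{From bipartite pairs to $\mu$-coefficients}\label{sec:mu}

In this section, we prove Theorem~\ref{thm:main}(iii). A $\mu$-coefficient records only the top permitted degree of a Kazhdan--Lusztig polynomial. The following theorem moves any chosen degree into that place.

\begin{thm}\label{thm:cone}
Let $x<w$ be a bipartite pair in $\SYM_N$ with $r$ sources, let $\delta=\ell(w)-\ell(x)$, and let $1\le j\le\delta$. In time polynomial in $N$, one can construct permutations $\hat x<\hat w$ such that
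\begin{equation}\label{eq:cone}
\mu(\hat x,\hat w)=[v^j]\ h_{x,w}(v)\,\frac{(1+v^2)^{2\delta r}}{(1-v^2)^r}.
\end{equation}
Moreover, $\hat xs<\hat x$ and $\hat ws>\hat w$ for some simple transposition $s$.
\end{thm}

\subsection{Slices of Schubert varieties}\label{sec:slices}

We draw $x\in\SYM_N$ as the set of points $(a,x(a))$, and name each point by its position $a$. A pair $(a,b)$ is \emph{ascending} if $a<b$ and $x(a)<x(b)$. A \emph{cell} is a pair $c=(i,t)$ with $1\le i,t<N$, drawn at $(i+\frac12,t+\frac12)$. The \emph{rectangle} of an ascending pair $(a,b)$ consists of the cells northeast of $a$ and southwest of $b$. Put
\[
\rho_y(i,t)=\#\{a\le i:y(a)>t\}.
\]
Then $y\le w$ if and only if $\rho_y\le\rho_w$. For an ascending pair, $xt_{ab}\le w$ if and only if $\rho_w-\rho_x$ is positive on its whole rectangle.

Let $\Omega_x$ be the affine space with one coordinate $z_{ab}$ for each ascending pair. To $z\in\Omega_x$ we associate the matrix $g(z)$ whose $a$th column is $e_{x(a)}+\sum_bz_{ab}e_{x(b)}$. This identifies $\Omega_x$ with the opposite Schubert cell of $x$. Let $\rho_z(i,t)$ be the rank of the submatrix of $g(z)$ with rows $>t$ and columns $\le i$.

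We use the following standard facts \cite{KL79,KL80,WY08}. The space $\Omega_x$ is partitioned into the strata $\{z:\rho_z=\rho_y\}$ for $y\ge x$. The stratum of $y$ is irreducible of dimension $\ell(y)-\ell(x)$. The closure $Z_{x,w}$ of the stratum of $w$ is $\{z:\rho_z\le\rho_w\}$. At a point of the stratum of $y$, the local intersection cohomology of $Z_{x,w}$ lies in even degrees and has Poincar\'e polynomial $P_{y,w}(q)$, where $q$ has degree two.

For a cell $c$, let $z[c]$ be the matrix of the $z_{ab}$ with $a$ southwest and $b$ northeast of $c$. Its rows are indexed by $a$.

\begin{lem}\label{lem:slice}
Divide the points of $x$ into sources and sinks, and let $d$ be a function from cells to $\ZZ_{\ge0}\cup\{\infty\}$. Suppose that $d$ vanishes somewhere on the rectangle of every ascending pair that does not go from a source to a sink. Then
\[
\{z:\rho_z\le\rho_x+d\}=\{z:\rank z[c]\le d(c)\text{ for all }c\},
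\]
and on this set $\rho_z(c)=\rho_x(c)+\rank z[c]$ for every cell $c$.
\end{lem}

\begin{proof}
In the submatrix defining $\rho_z(c)$, the $\rho_x(c)$ points northwest of $c$ give a unitriangular block. Its Schur complement is, up to transposition, $z[c]$ plus a correction. The correction to the $(a,b)$ entry is a signed sum of products $z_{aa_1}z_{a_1a_2}\cdots z_{a_kb}$ with $k\ge1$. Each such product involves a pair that does not go from a source to a sink.

It therefore suffices to show that on both sets $z_{ab}=0$ for every such pair. On the second set this is immediate. On the first set, use induction on $b-a$ and choose a cell of the rectangle with $d(c)=0$. The Schur complement there is zero, and the correction to its $(a,b)$ entry vanishes by induction.
\end{proof}

In particular, for a bipartite pair, $Z_{x,w}$ is defined by $\rank z[c]\le\rho_w(c)-\rho_x(c)$. This variety and its strata are stable under rescaling the row of any source.

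\subsection{The construction}

We attach a projective space to each source, and tie these spaces together by a highly connected graph of rank one conditions. The model is the singularity of Kashiwara and Saito \cite{KS97}, where such conditions are arranged around a $4$-cycle.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Put $Z=Z_{x,w}$ and $d=\rho_w-\rho_x$.

\emph{Step 1: the permutation $\hat x$.} Modify the picture of $x$ as follows.
\begin{enumerate}[label=(\alph*)]
\item Replace each source $a$ by a decreasing run $V_a$ of $\delta+1$ points, consecutive in position and in value. Call these points and the original sinks \emph{old}.
\item To the right of all old points and below all of them, add a decreasing run $V_0$ of $\delta r+j$ points.
\item Further to the right, add a decreasing sequence of $4\delta r$ points, of which $4\delta$ have the values immediately above $V_a$, for each source $a$. Cut this sequence into consecutive \emph{couples} of two points. Thus $2\delta$ couples belong to each $a$.
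\end{enumerate}
Let $\hat x$ be the resulting permutation. Its sources are the points of $V_0$ and of the $V_a$. We refer to $V_0$, the $V_a$ and the couples as \emph{groups}.

\emph{Step 2: the rank conditions.} Define $\hat d$ on the following cells, and put $\hat d=\infty$ elsewhere.
\begin{enumerate}[label=(\arabic*)]
\item For each source $a$, put $\hat d=0$ at the cell immediately right of all old points and immediately below $V_a$.
\item For each cell $(i,t)$ of $x$, put $\hat d=d(i,t)$ at the cell immediately right of the point or run coming from position $i$, and immediately below the one coming from value $t+1$.
\item Put $\hat d=1$ immediately northeast of $V_0$ and of each $V_a$, and immediately southwest of each couple.
\end{enumerate}
An ascending pair of $\hat x$ that does not go from a source to a sink either consists of old points, or goes from an old sink to a couple. Its rectangle contains a cell with $\hat d=0$, of type (2) or (1) respectively. So Lemma~\ref{lem:slice} applies. Let $\hat Z\subseteq\Omega_{\hat x}$ be the set it describes.

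The conditions (1) say that the only old points with nonzero entries toward a couple belonging to $a$ are those of $V_a$. Given this, the conditions (2) are the rank conditions of $Z$, with the row of $a$ replaced by the rows of $V_a$. The conditions (3) then say that the rows of $V_0$, the rows of each $V_a$, and the columns of each couple form matrices of rank at most one. For $V_a$, this uses the fact that no other row contributes to $z[c]$. Indeed, if $a'$ is southwest of the source $a$, then $d$ vanishes somewhere on the rectangle of $(a',a)$. This kills all entries from $a'$ to points northeast of $V_a$.

\emph{Step 3: the permutation $\hat w$.} Let $\mathcal G$ be the graph on the groups in which each couple belonging to $a$ is joined to $V_a$ and to $V_0$. It has $4\delta r$ edges. For each group $V$,
\begin{equation}\label{eq:halfdeg}
\dim\PP(\CC^V)=\begin{cases}\frac12\deg V+j-1&\text{if }V=V_0,\\[2pt]\frac12\deg V&\text{otherwise.}\end{cases}
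\end{equation}
So $\mathbf P=\prod_V\PP(\CC^V)$ has dimension $4\delta r+j-1$.

Let $Y\subseteq\mathbf P\times\hat Z$ be the closed set of all $((L_V),z)$ such that, for each $V$, the rows or columns of $z$ indexed by $V$ form a tensor whose $\CC^V$-factor lies in the line $L_V$. Once spanning vectors of the lines are chosen, $z$ is given by a point of $Z$ and one scalar for each edge of $\mathcal G$. Hence $Y$ is a locally trivial bundle over $\mathbf P$ with fiber $Z\times\CC^{4\delta r}$.

The projection $\pi:Y\to\hat Z$ is proper and surjective. Its fiber over $z$ is $\prod_{V\in S(z)}\PP(\CC^V)$, where $S(z)$ is the set of groups whose rows or columns vanish in $z$. It is an isomorphism over the dense open set where $S(z)$ is empty. Thus $\hat Z$ is irreducible, and
\begin{equation}\label{eq:dim}
\dim\hat Z=\delta+4\delta r+\dim\mathbf P.
\end{equation}

Since $\hat Z$ is a closed irreducible union of strata, it equals $Z_{\hat x,\hat w}$ for some $\hat w>\hat x$, and
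\[
[\hat x,\hat w]=\{y\ge\hat x:\rho_y\le\rho_{\hat x}+\hat d\}.
\]
This description computes $\hat w$ in polynomial time. Start at $\hat x$, and multiply by length-increasing transpositions for as long as one can remain in this set.

\emph{Step 4: $\pi_*\IC_Y$ agrees with $\IC_{\hat Z}$ away from $0$.} For a set $S$ of groups and $x\le y\le w$, let $\hat Z_{S,y}$ consist of the $z\neq0$ with $S(z)=S$ whose associated point of $Z$ lies in the stratum of $y$. Assume that it is nonempty. Let $f_S$ be the dimension of the fibers over it, and let $e_S$ be the number of edges of $\mathcal G$ meeting $S$. The scalars on these edges vanish, so $\pi^{-1}(\hat Z_{S,y})$ has codimension at least $e_S+\ell(w)-\ell(y)$ in $Y$. Hence
\begin{equation}\label{eq:codim}
\operatorname{codim}\hat Z_{S,y}\ge f_S+e_S+\ell(w)-\ell(y).
\end{equation}

We claim that $e_S>f_S$ when $S$ is nonempty. Let $\partial S$ be the set of edges with exactly one end in $S$, so that $2e_S=\sum_{V\in S}\deg V+|\partial S|$. If $V_0\notin S$, then \eqref{eq:halfdeg} gives $e_S-f_S=|\partial S|/2$, which is positive since $\mathcal G$ is connected. If $V_0\in S$, then some $V_a$ is not in $S$, because $z\ne0$. There are $2\delta$ edge-disjoint paths from $V_0$ to $V_a$, and so
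\[
e_S-f_S=\tfrac12|\partial S|-(j-1)\ge\delta-j+1>0.
\]
This proves the claim.

Along a fiber of $\pi$, the cohomology sheaves of $\IC_Y$ are locally constant, since the fiber is a constant section in suitable local trivializations of $Y$. The fiber is a product of projective spaces, so these sheaves are constant, and all cohomology lies in even degrees. We index degrees so that $\IC$ is the constant sheaf in degree $0$ on the smooth locus. The stalk of $\pi_*\IC_Y$ at a point of $\hat Z_{S,y}$ then has Poincar\'e polynomial
\begin{equation}\label{eq:stalk}
P_{y,w}(q)\prod_{V\in S}(1+q+\dots+q^{|V|-1}).
\end{equation}
Its top cohomological degree is $2f_S+2\deg P_{y,w}$. We have $2\deg P_{y,w}\le\ell(w)-\ell(y)$, with strict inequality if $y\ne w$. By \eqref{eq:codim} and the claim, the top degree is strictly less than $\operatorname{codim}\hat Z_{S,y}$, unless $S=\emptyset$ and $y=w$. Since $\pi_*\IC_Y$ is self-dual, these support inequalities identify it with $\IC_{\hat Z}$ on $\hat Z\setminus\{0\}$.

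\emph{Step 5: the stalk at $0$.} By the decomposition theorem \cite{BBD82}, $\pi_*\IC_Y$ is the direct sum of $\IC_{\hat Z}$ and a self-dual complex supported at $0$. As in \eqref{eq:stalk}, its stalk at $0$ has Poincar\'e polynomial $P_{x,w}(q)Q(q)$, where
\[
Q(q)=(1+q+\dots+q^{\delta r+j-1})(1+q+\dots+q^\delta)^r(1+q)^{2\delta r}
\]
is the Poincar\'e polynomial of $\mathbf P$. Substitute $q=v^{-2}$ and multiply by $v^{\dim\hat Z}$. Using \eqref{eq:dim} and the palindromicity of $Q$, we obtain
\[
v^{1-j}\,h_{x,w}(v)\,Q(v^2)=h_{\hat x,\hat w}(v)+g(v),\qquad g(v)=g(v^{-1}).
\]
Subtract the coefficient of $v^{-1}$ from that of $v$. This eliminates $g$, and since $h_{\hat x,\hat w}\in v\ZZ[v]$, it gives
\[
\mu(\hat x,\hat w)=[v^j]\,(1-v^2)\,Q(v^2)\,h_{x,w}(v).
\]
Modulo $v^{\delta+1}$, we have $(1-v^2)Q(v^2)\equiv(1+v^2)^{2\delta r}/(1-v^2)^r$. This proves \eqref{eq:cone}.

\emph{Step 6: the descent.} Take two consecutive couples belonging to one source $a$, at positions $i-1,i$ and $i+1,i+2$. Put $t=\hat x(i+2)-1$. For generic $z\in\hat Z$, the ranks of $z[c]$ at $c=(i-1,t)$, $(i,t)$, $(i+1,t)$ are $2,1,1$. Indeed, the first matrix meets both couples and the others meet one, while the four edge scalars joining these couples to $V_a$ and $V_0$ are independent. Along these three cells, $\rho_{\hat x}$ increases by $1$ twice. By Lemma~\ref{lem:slice}, $\rho_{\hat w}$ increases by $0$ and then by $1$. Hence $\hat w(i)\le t<\hat w(i+1)$, whereas $\hat x(i)>\hat x(i+1)$. So we may take $s=s_i$.
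\end{proof}

\subsection{Passing to a Specht module}

It remains to move a pair into one right cell. The fact that this is always possible is due to Lanini and McNamara \cite{LM21}. We give a version in which the size is explicit.

\begin{lem}\label{lem:cell}
Let $N'=\binom{N+1}2$, and let $\SYM_N$ permute the last $N$ positions of $[N']$. One can construct in polynomial time a permutation $u\in\SYM_{N'}$, minimal in $u\SYM_N$, such that $u\SYM_N$ lies in one right cell.
\end{lem}

\begin{proof}
Right cells are the sets of permutations with a common insertion tableau \cite{KL79,GM88}. Fill the staircase with columns of heights $N,N-1,\dots,1$ by $1,\dots,N'$, column by column, and call the result $U$. Let $c_i$ be the top entry of column $i$. Delete the first row of $U$, and let $u$ be the row reading word of the remaining tableau, followed by $c_1\cdots c_N$.

Insert the $c_i$ into the remaining tableau in any order. When $c_i$ is inserted, the entries of earlier columns are smaller than $c_i$, and those of column $i$ are larger. Earlier columns have height at least $N-i+1$, and later ones have height at most $N-i$. So the insertion just pushes column $i$ down by one box. The final tableau is always $U$.
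\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $x<w$ be a bipartite pair. The polynomial $h_{x,w}$ has degree $\delta$ and no constant term, and the series multiplying it in \eqref{eq:cone} has constant term $1$. So the numbers $\mu(\hat x,\hat w)$ for $j=1,\dots,\delta$ determine $h_{x,w}$, and hence $P_{x,w}(1)$, through a unitriangular linear system. By Section~\ref{sec:bipartite}, computing these numbers is $\SP$-hard.

Finally, replace $(\hat x,\hat w)$ by $(u\hat x,u\hat w)$, with $u$ from Lemma~\ref{lem:cell}. Multiplication by a minimal coset representative preserves Kazhdan--Lusztig polynomials, length differences, and right descents in the parabolic subgroup. The new pair therefore has the same $\mu$-coefficient, lies in one right cell, and satisfies the descent condition.
\end{proof}

Our reductions use exact values, and they do not settle the complexity of deciding whether a $\mu$-coefficient vanishes. For the transition matrix, vanishing is easy to decide by \cite{RT19,IZ21}. We expect the opposite for $W$-graphs.

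\begin{conj}
Deciding whether $\mu(x,w)\ne0$ for $x,w\in\SYM_N$ is $\mathsf{NP}$-hard.
\end{conj}

\appendix
\section{Small instances of the constructions}\label{sec:appen}

\begin{enumerate}[label=\roman*)]
\item Let $M=\{\{1,4\},\{2,5\},\{3,6\}\}$ and $M'=\{\{1,2\},\{3,4\},\{5,6\}\}$. Then $x_M=362514$ and $x_{M'}=563412$. Only the identity and $s_3$ contribute to Proposition~\ref{prop:alternating}, with polynomials $1+q$ and $1$. So $a_{MM'}=2-1=1$.

\item Let $M=\{\{1,3\},\{2,4\}\}$ and $M'=\{\{1,2\},\{3,4\}\}$, so that $x_M=2413$ and $x_{M'}=3412$. For $m=2$, Proposition~\ref{prop:weight} gives
\[
\tau=13472568,\qquad x_2=41763285,\qquad w_2=75618342,\qquad P_{x_2,w_2}=(1+q)^2.
\]

\item Let $x=12$ and $w=21$, so that $\delta=r=j=1$. In Theorem~\ref{thm:cone}, the graph $\mathcal G$ is a $4$-cycle, and
\[
\hat x=439218765,\qquad\hat w=948627351,\qquad P_{\hat x,\hat w}=(1+q)^4.
\]
The two lengths are $18$ and $27$, so $\mu(\hat x,\hat w)=1$, in agreement with \eqref{eq:cone}.
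\end{enumerate}

\end{document}
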